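\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Bounding Singular Surfaces Via the Negative Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moraga's theorem that the $\epsilon$-klt surface pairs $(X,D)$ of general type with standard coefficients and $4c_2(X,D)-c_1^2(X,D)\leq R$ form a bounded family. We first sharpen Miyaoka's inequality for non-minimal surfaces, which bounds the self-intersection of the negative part of $K_X+D$. A count of blow-ups then finishes the proof.
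\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this note is to simplify the proof of a theorem of Moraga~\cite{Mor17}, according to which log surfaces of general type are bounded by their discrepancies and one combination of their Chern numbers.

Alexeev~\cite{Ale94} proved that $\epsilon$-klt minimal models with standard coefficients and bounded volume form a bounded family. The problem is thus to control the morphism from a pair to its minimal model. For smooth surfaces this is easy, since each blow-up raises $4c_2-c_1^2$ by five. For singular surfaces the increase can be arbitrarily small.

The link between Chern numbers and volume is the inequality $c_1^2\leq 3c_2$ of Bogomolov, Miyaoka and Yau~\cite{Bog78,Miy77,Yau77}. Miyaoka~\cite{Miy84} extended it to quotient singularities and to non-minimal surfaces, and Megyesi~\cite{Meg99} and Langer~\cite{Lan01,Lan03} treated fractional boundaries. In terms of the Zariski decomposition $K_X+D=P+N$, these results give $c_2\geq \frac13P^2+\frac14N^2$, that is, $4c_2-c_1^2\geq\frac13P^2$. The term $N^2$ cancels in the last expression, so this inequality bounds the minimal model but gives no bound on $N$.

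We work over $\cc$. For $R>0$ and $\epsilon\in(0,1)$, let $\mathcal F(R,\epsilon)$ be the class of $\epsilon$-klt surface pairs $(X,D)$ of general type that have standard coefficients and satisfy $4c_2(X,D)-c_1^2(X,D)\leq R$.

\begin{introthm}[Moraga]\label{main}
The class $\mathcal F(R,\epsilon)$ is bounded for all $R>0$ and $\epsilon\in(0,1)$.
\end{introthm}

Our observation is that, for $\epsilon$-klt pairs, the coefficient $\frac14$ above can be replaced by $\frac1{4+\epsilon^2}$. The cancellation then no longer occurs.

\begin{introthm}\label{ineq}
Let $(X,D)$ be an $\epsilon$-klt surface pair of general type with standard coefficients, and let $K_X+D=P+N$ be the Zariski decomposition. Then
\[
4c_2(X,D)-c_1^2(X,D)\ \geq\ \frac13P^2+\frac{\epsilon^2}{4+\epsilon^2}\,(-N^2).
\]
\end{introthm}

Theorem~\ref{ineq} comes from adjunction and from one blow-up in an orbifold chart. To deduce Theorem~\ref{main}, we bound $-N^2$ from below by a sum of squares, with one term for each point blown up between resolutions of $X$ and of its minimal model. Few of these terms are large, and the points with small terms form binary trees of bounded depth.

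The only other proof we know is the original one. It uses the classification of klt singularities and Megyesi's formulas to follow dual graphs through the minimal model program. A case analysis bounds the chains of $(-2)$-curves, so that finitely many singularities occur and the changes in $4c_2-c_1^2$ are discrete. We need none of these steps. We keep from~\cite{Mor17} the plan of following $4c_2-c_1^2$ along the program, and its two global inputs, Theorems~\ref{bmy} and~\ref{alexeev}, which we apply only to the minimal model.

Several ideas come from elsewhere. Proposition~\ref{local} is a quantitative form, for $\epsilon$-klt pairs, of Megyesi's local inequality~\cite[Theorem 4.2]{Meg99}, which we do not assume. Lemma~\ref{corti} is a numerical form of Corti's inequality~\cite[Theorem 3.1]{Cor00}. Applying such an inequality on an orbifold chart is familiar from the study of normalized volumes~\cite{dFEM04,Liu18}, and improving it by means of the multiplicity is in the spirit of Demailly and Pham~\cite{DP14}. The count of binary trees adapts the usual proof that a klt pair has finitely many exceptional divisors of non-positive discrepancy~\cite[Proposition 2.36]{KM98}.

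\section{Preliminaries}

This section fixes notation, states the results that we quote, and proves two known lemmas in the form we need. Our general references are~\cite{KM98} and~\cite{Kol13}.

\begin{definition}
A \emph{pair} $(X,D)$ is a normal projective surface $X$ with a $\qq$-divisor $D$, with coefficients in $[0,1]$, such that $K_X+D$ is $\qq$-Cartier. It is \emph{of general type} if $K_X+D$ is big. We write $A_{X,D}(F)$ for the log discrepancy of a prime divisor $F$ over $X$. The pair is \emph{$\epsilon$-klt} if $A_{X,D}(F)>\epsilon$ for every $F$, exceptional or not. A klt pair has \emph{standard coefficients} if every coefficient of $D$ is $1-\frac1m$ for some positive integer $m$.
\end{definition}

Recall that the surface underlying a klt pair is $\qq$-factorial and has rational singularities.

\begin{definition}
A class of couples $(X,Z)$, with $Z$ a reduced divisor on $X$, is \emph{bounded} if there are a projective morphism $\mathcal X\to U$ of schemes of finite type over $\cc$ and a closed subscheme $\mathcal Z\subset\mathcal X$ such that every member is isomorphic to a closed fiber of $(\mathcal X,\mathcal Z)$. A class of pairs $(X,D)$ is \emph{bounded} if the couples $(X,D_{\rm red})$ are bounded and the coefficients lie in a finite set.
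\end{definition}

\begin{remark}\label{families}
We use two standard facts. First, the members of a bounded class of pairs have log resolutions $Y$ such that the couples $(Y,T)$ are bounded, where $T$ is the union of the exceptional curves and the strict transform of the boundary. This follows by resolving the generic fiber and applying Noetherian induction. Second, the couples $(Y,T)$ remain bounded if we blow up a bounded number of points and add the new exceptional curves to $T$. This follows by taking the total space as the new base and blowing up the diagonal.
\end{remark}

\begin{definition}\label{chern}
Let $(X,D)$ be klt with standard coefficients. Every point $x\in X$ has an \emph{orbifold chart}, that is, a finite Galois cover of analytic germs $q\colon(\cc^2,0)\to(X,x)$ with $K_{\cc^2}=q^*(K_X+D)$; see~\cite[Section 2.2]{CGG24}. Let $r(x)$ be its degree. Then $r(x)=m$ at the general point of a curve with coefficient $1-\frac1m$. The Chern numbers are
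\[
c_1^2(X,D)=(K_X+D)^2,\qquad
c_2(X,D)=\sum_{k\geq1}\frac1k\,\chi_{\rm top}\{x\in X\mid r(x)=k\}.
\]
This orbifold Euler number equals the second Chern number defined through logarithmic forms, see~\cite[Theorem 3.6]{Lan03}; both descriptions are used in~\cite{Mor17}. We put $\Ch(X,D)=4c_2(X,D)-c_1^2(X,D)$. For a contraction $f\colon(X,D)\to(X',D')$ we put $\Ch(f)=\Ch(X,D)-\Ch(X',D')$.
\end{definition}

\begin{theorem}[{\cite[Section 3.7]{KM98}}]\label{mmp}
Let $(X,D)$ be an $\epsilon$-klt pair of general type. After finitely many steps, each contracting an irreducible curve on which the log canonical divisor is negative, we reach a pair $(X',D')$ with $K_{X'}+D'$ nef and big. All the pairs that occur are $\epsilon$-klt, and their boundaries are the images of $D$.
\end{theorem}

We call $(X',D')$ the \emph{minimal model}. The pull-back of $K_{X'}+D'$ is the positive part $P$ of $K_X+D$. Hence $P^2=c_1^2(X',D')$ and $-N^2=c_1^2(X',D')-c_1^2(X,D)$.

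\begin{theorem}[{\cite{Meg99}, \cite[Theorem 0.1]{Lan03}}]\label{bmy}
If $(X,D)$ is klt with standard coefficients and $K_X+D$ is nef and big, then $c_1^2(X,D)\leq3c_2(X,D)$.
\end{theorem}

\begin{theorem}[{\cite[0.4(2)]{Ale94}, \cite[Corollary 3]{HK19}}]\label{alexeev}
Fix $\epsilon,v>0$ and a finite set $I$. The $\epsilon$-klt pairs $(X,D)$ with coefficients in $I$, such that $K_X+D$ is nef and big and $(K_X+D)^2\leq v$, form a bounded class.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{Art62}}]\label{artin}
A reduced curve on a smooth projective surface is the exceptional locus of a birational morphism onto a normal projective surface with rational singularities if and only if its intersection matrix is negative definite and every non-zero effective divisor supported on it has arithmetic genus at most zero.
\end{theorem}

\begin{lemma}\label{contract}
Fix a bounded class of couples $(W,T)$, with $W$ smooth and $T$ a simple normal crossing divisor. Consider the couples $(X,Z)$ such that $X$ is a normal projective surface with rational singularities obtained from some $W$ by contracting components of $T$, and $Z$ is the image of some other components of $T$. These couples are bounded.
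\end{lemma}

\begin{proof}
By Noetherian induction we may assume that the members $(W,T)$ are dense in an irreducible base $U$, and we may replace $U$ by a finite cover of a dense open subset. So we may assume that the family, and each component of its divisor, is smooth over $U$ with irreducible fibers. There are finitely many choices of the components to be contracted and of the components giving $Z$. Fix one that occurs.

Intersection numbers and genera are constant over $U$, so the criterion of Theorem~\ref{artin} holds on the geometric generic fiber. After replacing $U$ as above, the resulting contraction spreads out to a morphism onto a projective family $\mathcal X\to U$ of normal surfaces, contracting exactly the chosen curves in each fiber. Such a contraction is unique, so the surfaces $X$ are fibers of $\mathcal X$. After shrinking $U$, the images of the other chosen components cut out the divisors $Z$.
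\end{proof}

\begin{notation}\label{total}
Let $g\colon W\to Y$ be a composition of point blow-ups of smooth surfaces. For each point $p$ that is blown up, let $E_p$ be its exceptional curve and $\EE_p$ the total transform of $E_p$ on $W$. The $\EE_p$ have square $-1$ and are orthogonal to each other and to all pull-backs from $Y$. Thus every $\qq$-divisor $M$ on $W$ satisfies
\begin{equation}\label{squares}
M^2=(g_*M)^2-\sum_p(M\cdot\EE_p)^2.
\end{equation}
\end{notation}

\begin{lemma}[Corti]\label{corti}
Let $L_1,L_2$ be the axes of the germ $S=(\cc^2,0)$, and let $\Delta=(1-a)L_1+(1-b)L_2$ with $a,b>0$ and $\min\{a,b\}\leq1$. Let $M$ be an exceptional $\qq$-divisor on a composition of point blow-ups of $S$. Assume that $\ord_FM\geq A_{S,\Delta}(F)$ for some exceptional curve $F$. Then $-M^2\geq4ab$.

If $\Delta=0$, then moreover $-M^2\geq4+s^2$, where $s=\max\{0,2-\ord_EM\}$ and $E$ is the exceptional curve of the blow-up of the origin.
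\end{lemma}

\begin{proof}
We use induction on the number of blow-ups. We may assume $b\leq a$, so that $b\leq1$. Put $\theta=\ord_EM$ and $a'=a+b-\theta$. Write $M=\theta\EE_0+M_1$, so that $-M^2=\theta^2-M_1^2$. If $a'\leq0$, then $-M^2\geq(a+b)^2\geq4ab$.

If $a'>0$, then $F\neq E$, so $F$ lies over a point $p\in E$. The part of $M_1$ over $p$ satisfies the hypothesis for the sum of $(1-a')E$ and the strict transform of $\Delta$. Near $p$ this sum is $(1-a')E+(1-b')L$, with $L$ smooth and transversal to $E$, and $b'\in\{a,b,1\}$. Since $b'\geq b$, the hypothesis still holds if we replace $b'$ by $b$. By induction $-M_1^2\geq4a'b$, and therefore
\[
-M^2\geq\theta^2+4(a+b-\theta)b=4ab+(\theta-2b)^2.
\]
For $a=b=1$, the two cases give the last assertion.
\end{proof}

\section{Proof of Boundedness}

We begin with an example showing that $\epsilon$ must enter the estimates.

\begin{example}
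Let $f\colon X\to X'$ be the blow-up with weights $(n,n+1)$ of a point on a smooth surface of general type, with no boundary. Then
\[
c_1^2(X')-c_1^2(X)=\frac{4n}{n+1},\qquad c_2(X)-c_2(X')=\frac1n+\frac1{n+1}-1,
\]
so $\Ch(f)=\frac4n$. Doing this at $n$ distinct points gives klt surfaces with $\Ch(X)=\Ch(X')+4$ for which both $-N^2$ and the Picard number tend to infinity.
\end{example}

The proof has two independent parts. The first shows that, for $\epsilon$-klt pairs, $\Ch(f)$ controls the change in $c_1^2$. The second shows that the change in $c_1^2$ controls the number of blow-ups.

\begin{proposition}\label{local}
Let $(X,D)$ be $\epsilon$-klt with standard coefficients. Let $f\colon(X,D)\to(X',D')$ be a birational contraction of one irreducible curve $C$ with $(K_X+D)\cdot C<0$. Then
\[
c_1^2(X',D')-c_1^2(X,D)\leq\Bigl(1+\frac4{\epsilon^2}\Bigr)\Ch(f).
\]
\end{proposition}

\begin{proof}
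Let $1-u$ be the coefficient of $C$ in $D$, so that $1/u$ is a positive integer. Put
\[
x'=f(C),\qquad r=r(x'),\qquad c=-C^2,\qquad \alpha=A_{X',D'}(C).
\]
Then
\begin{equation}\label{pullback}
K_X+D=f^*(K_{X'}+D')+(\alpha-u)C,
\end{equation}
and $\alpha>u$ by hypothesis. The left side of the desired inequality is $(\alpha-u)^2c$. Since $X'$ has rational singularities, $C\simeq\mathbb P^1$. So the contribution of $C$ to $c_2(X,D)$ is the finite sum
\[
e=2u-\sum_{x\in C}\Bigl(u-\frac1{r(x)}\Bigr).
\]
The contribution of $x'$ to $c_2(X',D')$ is $1/r$. Hence
\begin{equation}\label{change}
\Ch(f)=(\alpha-u)^2c+4e-\frac4r.
\end{equation}
We prove two claims below.

\begin{claim}\label{adjunction}
We have $e\geq u\alpha c$.
\end{claim}

\begin{claim}\label{gap}
We have $r(\alpha+u)^2c>4+\epsilon^2$.
\end{claim}

Together with~\eqref{change}, they give
\[
\Ch(f)\geq(\alpha+u)^2c-\frac4r>\frac{\epsilon^2}{r}.
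\]
Since $e>0$, a second use of~\eqref{change} gives
\[
(\alpha-u)^2c\leq\Ch(f)+\frac4r\leq\Bigl(1+\frac4{\epsilon^2}\Bigr)\Ch(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{adjunction}]
The curve $C$ has coefficient one in $D+uC$. Write the adjunction formula as $(K_X+D+uC)|_C=K_C+\Diff$, with $\Diff=\sum d_x\,x$. Taking degrees and using~\eqref{pullback}, we get $\alpha c=2-\sum d_x$. It thus suffices to show that
\[
d_x\geq1-\frac1{u\,r(x)}\qquad\text{for all }x\in C.
\]
Let $q$ be the orbifold chart at $x$ and let $\Gamma$ be the reduced preimage of $C$. Then $q^*(uC)=\Gamma$, so $q^*(K_X+D+uC)=K_{\cc^2}+\Gamma$.

If $\Gamma$ is smooth, then $\Gamma\to C$ has degree $u\,r(x)$ and is totally ramified over $x$, so the Hurwitz formula gives equality. If $\Gamma$ is singular, then $(\cc^2,\Gamma)$ is not plt. Hence $(X,D+uC)$ is not plt at $x$ by~\cite[Proposition 5.20]{KM98}, and $d_x\geq1$ by inversion of adjunction~\cite[Theorem 4.9]{Kol13}.
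\end{proof}

\begin{proof}[Proof of Claim~\ref{gap}]
Let $S=(\cc^2,0)\to(X',x')$ be the orbifold chart. Choose a composition of point blow-ups $\widetilde S\to S$ such that the induced map $h\colon\widetilde S\to X$ is a morphism. It has degree $r$ over a neighborhood of $C$. The divisor $M=h^*(\alpha C)$ is effective and exceptional over $S$, and $-M^2=r\alpha^2c$.

For each exceptional curve $F$ on $\widetilde S$, the valuation $\ord_F$ restricts to $k\ord_{\bar F}$ for some divisor $\bar F$ over $X'$ and some integer $k\geq1$. The ramification formula gives $A_S(F)=kA_{X',D'}(\bar F)$; see the proof of~\cite[Proposition 5.20]{KM98}. We apply this to two curves.

First, let $F$ map onto $C$. Then $A_S(F)=k\alpha=\ord_FM$, so Lemma~\ref{corti} applies with $\Delta=0$. Let $E$ be the exceptional curve of the blow-up of the origin, and put $\theta=\ord_EM\geq0$ and $s=\max\{0,2-\theta\}\in[0,2]$. The lemma gives
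\[
r\alpha^2c\geq4+s^2.
\]

Second, let $F=E$, and put $\tau=u/\alpha\in(0,1)$. Since $(X,D)$ is $\epsilon$-klt, \eqref{pullback} gives
\[
\epsilon<kA_{X,D}(\bar E)=2-(1-\tau)\theta\leq2-(1-\tau)(2-s)\leq s+2\tau.
\]
Combining the two estimates, and using $s\leq2$, we obtain
\[
r(\alpha+u)^2c\geq(1+\tau)^2(4+s^2)\geq4+s^2+8\tau+4\tau^2\geq4+(s+2\tau)^2>4+\epsilon^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Let $(X',D')$ be the minimal model. Summing Proposition~\ref{local} over the steps of Theorem~\ref{mmp}, we get
\[
-N^2\leq\Bigl(1+\frac4{\epsilon^2}\Bigr)\bigl(\Ch(X,D)-\Ch(X',D')\bigr).
\]
By Theorem~\ref{bmy}, $\Ch(X',D')\geq\frac13c_1^2(X',D')=\frac13P^2$.
\end{proof}

The second part of the proof involves neither $c_2$ nor standard coefficients.

\begin{proposition}\label{count}
Fix $\epsilon\in(0,1)$, $V>0$ and a bounded class $\mathcal B$ of pairs. Consider the $\epsilon$-klt pairs $(X,D)$ that admit a birational morphism $f\colon X\to X'$ such that $(X',D'):=(X',f_*D)$ belongs to $\mathcal B$ and
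\[
(K_{X'}+D')^2-(K_X+D)^2\leq V.
\]
Then the couples $(X,D_{\rm red})$ are bounded.
\end{proposition}

\begin{proof}
Take a log resolution $(Y,T)$ of $(X',D')$ in a bounded class, as in Remark~\ref{families}. The number of nodes of $T$ is at most some constant $\nu$ depending only on $\mathcal B$.

Both $Y$ and the minimal resolution $\widetilde X$ of $X$ are obtained from the minimal resolution of $X'$ by blowing up a finite set of possibly infinitely near points. Let $W$ be obtained by blowing up the union of the two sets. We get morphisms $g\colon W\to Y$ and $\pi\colon W\to X$, and every $g$-exceptional curve is the strict transform of a curve on $\widetilde X$. We will bound the number of blow-ups in $g$, using Notation~\ref{total}.

Write $K_W+B=\pi^*(K_X+D)$, and let $b(F)$ be the coefficient in $B$ of the strict transform of a curve $F$. Since $(X,D)$ is $\epsilon$-klt and $\widetilde X$ is a minimal resolution,
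\begin{equation}\label{range}
b(F)<1-\epsilon\ \text{ for all }F,\qquad b(E_p)\geq0\ \text{ for all }p.
\end{equation}
On each intermediate surface of $g$, we call \emph{boundary} the union of the strict transform of $T$ and the exceptional curves over $Y$. It has simple normal crossings and supports the push-forward of $B$.

Let $N=K_X+D-f^*(K_{X'}+D')$. This divisor is $f$-exceptional, and $-N^2\leq V$. For each blown-up point $p$, put
\[
t_p=-\pi^*N\cdot\EE_p=-(K_W+B)\cdot\EE_p=1+b(E_p)-\sum_{F\ni p}b(F).
\]
The sum runs over the boundary components through $p$, of which there are at most two. The divisor $g_*\pi^*N$ is exceptional over $X'$, so its square is at most zero. Thus~\eqref{squares} gives
\[
\sum_pt_p^2\leq V.
\]
Call $p$ \emph{heavy} if $t_p\geq\epsilon/2$, and \emph{light} otherwise. There are at most $H=4V/\epsilon^2$ heavy points.

If $p$ lies on at most one boundary component, then $t_p\geq\epsilon$ by~\eqref{range}. So a light point $p$ is a node $F_1\cap F_2$ of the boundary, and it satisfies
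\begin{equation}\label{drop}
b(E_p)=t_p-1+b(F_1)+b(F_2)<b(F_i)-\frac\epsilon2\qquad\text{for }i=1,2.
\end{equation}
Call a blown-up point a \emph{child} of $p$ if it lies in the first infinitesimal neighborhood of $p$. At most two children of a point are nodes. Hence the light points form disjoint trees in which each vertex has at most two children. Each root is a node of $T$ or a child of a heavy point, so there are at most $\nu+2H$ trees. By~\eqref{range} and~\eqref{drop}, each tree has fewer than $2/\epsilon$ levels. Therefore $g$ consists of at most
\[
H+2^{2/\epsilon}(\nu+2H)
\]
blow-ups.

By Remark~\ref{families}, the surfaces $W$ with their boundaries are bounded. The curves contracted by $\pi$, and the strict transforms of the components of $D$, all lie in the boundary of $W$. Lemma~\ref{contract} now shows that the couples $(X,D_{\rm red})$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
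Let $(X,D)\in\mathcal F(R,\epsilon)$. The coefficients of $D$ lie in the finite set of numbers $1-\frac1m$ with $m<1/\epsilon$. By Theorem~\ref{ineq},
\[
P^2\leq3R\qquad\text{and}\qquad-N^2\leq\Bigl(1+\frac4{\epsilon^2}\Bigr)R.
\]
By the first bound and Theorem~\ref{alexeev}, the minimal models of the members of $\mathcal F(R,\epsilon)$ form a bounded class $\mathcal B$. By the second, Proposition~\ref{count} applies with $V=(1+4/\epsilon^2)R$. Hence $\mathcal F(R,\epsilon)$ is bounded.
\end{proof}

\begin{remark}
Each step of the minimal model program lowers the Picard number by one, and $\rho(X)\leq\rho(W)$. So the proof also recovers the bound of~\cite{Mor17} on the number of steps in terms of $R$ and $\epsilon$.
\end{remark}

\end{document}
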